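# Quantization of the scalar field in de Sitter spacetime of any dimension with unitary dynamics in local variables

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A free scalar field is known to have an essentially unique Fock quantization with unitary dynamics if the spacetime differs from a static, spatially compact one by a time-dependent conformal factor, and if the spatial dimension $d$ is at most three [1,2]. The variables that evolve unitarily are the scaled field and its conformal time derivative. Cortez, Martín-de Blas, Mena Marugán and Velhinho established this for the massless field in four-dimensional de Sitter spacetime [3], where the quantization is that of Allen and Folacci [4]. Later developments are reviewed in Ref. [5].

The restriction on $d$ arises because the Bogoliubov coefficients decay only as the inverse square of the frequency. Ref. [1] left existence and uniqueness open for $d\ge4$. The known alternatives give up either locality or the fixed Fock space. One can use nonlocal, mode-dependent transformations [6], which can suppress pair creation to any asymptotic order [7], or one can let the representation change with time [8].

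We show here that the restriction can be removed with local variables in a single Fock space. The variables are two differential expressions in the field, and their commutator is a time-independent polynomial in the Laplacian. The results are as follows.

- For every dimension and mass, there are such variables with $\lfloor d/2\rfloor+1$ derivatives that evolve unitarily throughout de Sitter spacetime. On a compact time interval, $\lfloor d/2\rfloor$ derivatives suffice. Both statements hold for any smooth time-dependent mass on any compact space.
- All local variables with unitary dynamics, of whatever order, select the same invariant Fock representation up to unitary equivalence.
- In de Sitter spacetime, $\lfloor d/2\rfloor$ is the minimal order for all but finitely many masses. For the massless field we prove minimality when $d\le9$ or $d$ is a power of two, and a weaker bound otherwise.

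The transformations are modelled on those of Darboux and Crum [9], which have been applied to de Sitter space [10] and whose unitary implementation has been studied for black hole perturbations [11]. Ours need not intertwine two Schrödinger operators, and so they exist for an arbitrary mass function. The adiabatic modes are standard [12]. The uniqueness proof develops the time averaging of Ref. [1], and its closest precedent is the result for $d\le3$ in Ref. [6].

## 2. Quantization of the scalar field in local variables

De Sitter spacetime of dimension $d+1\ge3$ has the metric $a^2(\eta)(-d\eta^2+d\Omega_d^2)$, with $a=(H\sin\eta)^{-1}$ and $0<\eta<\pi$. Let $\phi$ be a real field of mass $m$, with any curvature coupling absorbed in $m^2$. The scaled field $\chi=a^{(d-1)/2}\phi$ satisfies

$$\ddot\chi+[L+s(\eta)]\chi=0,\tag{1}$$

where

$$L=-\Delta+\frac{(d-1)^2}{4},\qquad s=-\frac{\gamma}{\sin^2\eta},\qquad \gamma=\frac{d^2-1}{4}-\frac{m^2}{H^2}.\tag{2}$$

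Until Sec. 5 we allow any closed Riemannian manifold of dimension $d$, any positive operator $L=-\Delta+\text{const}$, and any smooth real function $s$ on an open interval $I$. Choose a real orthonormal eigenbasis of $L$, with eigenvalues $\lambda_j=\omega_j^2$. By Weyl's law, $\sum_j\omega_j^{-2r}$ converges exactly when $2r>d$. The least such integer is $r_d=\lfloor d/2\rfloor+1$.

By a Fock representation we mean one that does not mix modes:

$$\chi_j=\bar u_j\,a_j+u_j\,a_j^\dagger,\qquad \ddot u_j+(\lambda_j+s)u_j=0,\qquad \operatorname{Im}(\bar u_j\dot u_j)=\tfrac12 .$$

On the sphere this includes every representation with an $O(d+1)$-invariant vacuum [1]. By Shale's theorem [13], a Bogoliubov transformation that does not mix modes is unitarily implementable if and only if its antilinear coefficients are square summable. In particular, modes $u_j=\alpha_jv_j+\varepsilon_j\bar v_j$ give a representation equivalent to that of the $v_j$ if and only if $\sum_j|\varepsilon_j|^2<\infty$.

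Let us define a *local pair* by

$$\begin{pmatrix}Q\\P\end{pmatrix}=M(\eta,L)\begin{pmatrix}\chi\\ \dot\chi\end{pmatrix},\qquad M=\begin{pmatrix}A&B\\C&D\end{pmatrix}.\tag{3}$$

The entries of $M(\eta,\lambda)$ are real polynomials in $\lambda$ of bounded degree, with coefficients smooth in $\eta$. We require $\det M(\eta,\lambda_j)\neq0$ for all $\eta$ and $j$, so that $Q$ and $P$ determine the field. The order of $Q$ is its number of derivatives, $\max(2\deg A,\,2\deg B+1)$, and similarly for $P$. The order of the pair is the larger of the two. Thus the pair $(\chi,\dot\chi)$ of Ref. [3] has order one.

The pair has *unitary dynamics* if, for every $\eta$, some unitary operator conjugates $(Q,P)(\eta_0)$ into $(Q,P)(\eta)$. The only nonzero equal-time commutator is

$$[Q(\eta,x),P(\eta,x')]=i\det M(\eta,L)\,\delta(x,x').$$

Unitarity therefore requires $\det M$ to be a time-independent polynomial $p(\lambda)$, which we assume from now on.

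Put $\xi_j(\eta)=M(\eta,\lambda_j)(u_j,\dot u_j)^T$ and $\xi\wedge\xi'=\xi_1\xi_2'-\xi_2\xi_1'$. Then $\bar\xi_j\wedge\xi_j=ip(\lambda_j)$, and the component of $\xi_j(\eta)$ along $\bar\xi_j(\eta_0)$ is

$$\beta_j(\eta)=\frac{\xi_j(\eta)\wedge\xi_j(\eta_0)}{i\,p(\lambda_j)}.\tag{4}$$

The dynamics is unitary if and only if $\sum_j|\beta_j(\eta)|^2<\infty$ for all $\eta$.

To evaluate this condition, write $z=i\omega$, so that $\lambda=-z^2$. The logarithmic derivative of a mode obeys $\dot w+w^2=z^2-s$. This equation has the formal solution

$$w=z+\sum_{k\ge1}w_kz^{-k},\qquad w_1=-\frac s2,\qquad 2w_{k+1}=-\dot w_k-\sum_{l=1}^{k-1}w_lw_{k-l}.\tag{5}$$

Let $w^K$ be its truncation at $k=K\ge d$. For large $j$, let $v_j$ be the normalized mode with $\dot v_j/v_j=w^K$ at $\eta_0$. The finitely many remaining modes are arbitrary. The difference $e=\dot v_j/v_j-w^K$ satisfies $\dot e+(2w^K+e)e=O(\omega_j^{-K})$, and $\operatorname{Re}w^K$ is bounded. Gronwall's inequality and a choice of constant phase give

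$$\frac{\dot v_j}{v_j}=w^K+O(\omega_j^{-K}),\qquad v_j=\frac{e^{i\omega_j\eta}}{\sqrt{2\omega_j}}\left[1+O(\omega_j^{-1})\right],\tag{6}$$

uniformly on compact intervals. Since $|\varepsilon_j|=|u_j\dot v_j-\dot u_jv_j|$, all choices of $K$ and $\eta_0$ give equivalent representations. We call this class the *adiabatic representation*. For $d=3$ it contains the representation of Ref. [3], whose modes have $\dot u_j/u_j=i\omega_j$ at $\eta_0$, and hence $\varepsilon_j=O(\omega_j^{-2})$.

For formal series, $O(z^k)$ will mean degree at most $k$, and a bar will mean $z\to-z$. Define

$$F=A+Bw,\qquad G=C+Dw,\qquad \Lambda(\eta)=G(\eta)F(\eta_0)-F(\eta)G(\eta_0).\tag{7}$$

The leading terms of $A$ and $Bw$ have opposite parity in $z$. Hence $\deg F$ and $\deg G$ are the orders of $Q$ and $P$ at the given time.

Now insert (6) into (4), with $K$ large enough. If $\Lambda=O(z^{2\deg p+1-r})$, then $\beta_j=O(\omega_j^{-r})$. If this is the exact degree of $\Lambda$, then $\omega_j^r|\beta_j|$ has a nonzero limit. The pair therefore has unitary dynamics in the adiabatic representation if and only if

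$$\Lambda(\eta)=O\!\left(z^{2\deg p+1-r_d}\right)\qquad\text{for all }\eta.\tag{8}$$

## 3. Unitary dynamics in arbitrary dimension

Let us encode $M$ in the two real polynomials

$$f(z)=D-zB,\qquad g(z)=zA-C .$$

Separating even and odd parts recovers $M$ from any $f$ and $g$. A direct calculation gives

$$g\bar f-\bar gf=2z\det M,\qquad G-zF=fw-g,\qquad G+zF=\bar fw-\bar g.\tag{9}$$

If $f$ and $g$ are monic of degrees $n$ and $n+1$, the pair has order $n+1$ and $F=O(z^n)$. Suppose that at all times

$$\mathcal W:=\frac{g\bar f-\bar gf}{2z}=p(-z^2),\qquad fw-g=O(z^{n+1-r}),\tag{10}$$

for a fixed monic $p$ of degree $n$. Then

$$\Lambda=(G-zF)(\eta)\,F(\eta_0)-F(\eta)\,(G-zF)(\eta_0)=O(z^{2n+1-r}),$$

and so $\beta_j=O(\omega_j^{-r})$.

To solve (10), we set $g=[fw]_++t$. Here $[\,\cdot\,]_+$ is the polynomial part and $t$ is independent of $z$. The second condition then holds with $r=n+1$, and with $r=n+2$ if $t=0$. The first consists of $n$ equations for the $n$ lower coefficients of $f$. It involves $w$ only through $w_1,\dots,w_n$, and it is invariant under the rescaling

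$$f\to\frac{f(\kappa z)}{\kappa^n},\quad g\to\frac{g(\kappa z)}{\kappa^{n+1}},\quad w_k\to\frac{w_k}{\kappa^{k+1}},\quad t\to\frac t{\kappa^{n+1}},\quad p\to\frac{p(\kappa^2\lambda)}{\kappa^{2n}}.\tag{11}$$

Consider first $t=0$. When $w=z$ we have $\mathcal W=f\bar f$, so $f_*=(z+1)^n$ is a solution for $p=(\lambda+1)^n$. The linearization at $f_*$ is

$$\delta f\longmapsto \delta f\,\bar f_*+f_*\,\delta\bar f ,$$

a map between spaces of dimension $n$. Since $f_*$ and $\bar f_*$ are coprime, an element of its kernel is divisible by $f_*$. That element has degree less than $n$, so it vanishes. The implicit function theorem thus gives a real solution depending smoothly on $(w_1,\dots,w_n)$ near zero.

If $s$ and its first $n-1$ derivatives are bounded, a large constant $\kappa$ in (11) brings the $w_k(\eta)$ into this neighborhood for all $\eta$. This solves (10) with $r=n+2$ and $p=(\lambda+\kappa^2)^n$.

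In de Sitter spacetime $s$ is unbounded, so a constant $\kappa$ does not suffice globally. A time-dependent $\kappa$ would make the preceding commutator time dependent. We need instead a nondegenerate solution for $p=\lambda^n$, which is fixed by (11).

Take $t=1$ and $w=z$, and put $\Theta=2zf+1$. Then

$$\Theta\bar\Theta=1+4\lambda\mathcal W .$$

The polynomial $1+4(-z^2)^{n+1}$ has no zeros on the imaginary axis. It therefore equals $\Theta_*\bar\Theta_*$, where $\Theta_*$ is real, has leading coefficient $2$, and has all its zeros in $\operatorname{Re}z<0$. This is a rescaled Butterworth polynomial [14]. Its constant term is positive with square one, so $\Theta_*(0)=1$. Hence $f_*=(\Theta_*-1)/(2z)$ is a monic polynomial of degree $n$ with $\mathcal W=\lambda^n$.

If $\delta\mathcal W=0$ at $f_*$, then $\delta\Theta\,\bar\Theta_*+\Theta_*\,\delta\bar\Theta=0$. Thus $\Theta_*$ divides $\delta\Theta=2z\,\delta f$, which has degree at most $n$, and so $\delta f=0$. We obtain a smooth real solution whenever the $w_k$ and the lower coefficients $p_k$ of $p$ are small enough.

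Given now any $s$ and any monic $p$ of degree $n$, take

$$\kappa(\eta)=\kappa_0\Big(1+\sum_{k=1}^n\big[w_k(\eta)^2+p_k^2\big]\Big),$$

with $\kappa_0$ a large constant. After the rescaling (11), all parameters lie in the required neighborhood at every time. Undoing the rescaling solves (10) on all of $I$, with $t=\kappa^{n+1}$, $r=n+1$ and the prescribed $p$. Writing $N=n+1$, we have proved the following.

**Theorem 1.** *Let $N\ge1$.*

*(a) For every smooth $s$ and every monic $p$ of degree $N-1$ without zeros in the spectrum of $L$, there is a local pair of order $N$ on all of $I$ with commutator $ip(L)\delta$ and $\beta_j=O(\omega_j^{-N})$. It has unitary dynamics in the adiabatic representation if $d\le2N-1$.*

*(b) On any interval where $s$ and its first $N-2$ derivatives are bounded, there is a local pair of order $N$ with $\beta_j=O(\omega_j^{-N-1})$. It has unitary dynamics in the adiabatic representation if $d\le2N+1$.*

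The known bound $d\le3$ is the case $N=1$ of (b).

The next case is explicit. For $f=z+x$ and $t=0$ one finds $\mathcal W=\lambda+x^2-w_1$. In de Sitter spacetime with $\gamma\ge0$, which includes the massless field, we can take $x=\sqrt{\gamma/2}\,/\sin\eta$. This gives

$$Q=x\chi-\dot\chi,\qquad P=(L-x^2)\chi+x\dot\chi,\qquad [Q,P]=iL\,\delta,\tag{12}$$

with $\beta_j=O(\omega_j^{-3})$. These variables evolve unitarily throughout de Sitter spacetime for $d\le5$.

They also improve on Ref. [3] when $d=3$. For the pair (12), the total frequency $\sum_j\omega_j|\beta_j|^2$ of the created particles is finite. For $(\chi,\dot\chi)$ it diverges whenever $s(\eta)\ne s(\eta_0)$, because $\Lambda$ then has exact degree $-1$.

## 4. Uniqueness of the Fock representation

Suppose that a local pair has unitary dynamics in the representation with modes $u_j=\alpha_jv_j+\varepsilon_j\bar v_j$. The function $\sum_j|\beta_j(\eta)|^2$ is measurable and finite everywhere. It is therefore bounded on a set $E$ of positive measure inside a compact interval. We consider large $j$ and omit this index. The symbols $\lesssim$ and $\gtrsim$ denote inequalities up to a constant independent of $j$.

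By (4), $\beta=l_1u+l_2\dot u$, where

$$(l_1,l_2)=\frac{\big(\xi_2(\eta_0),\,-\xi_1(\eta_0)\big)\,M(\eta,\lambda)}{i\,p(\lambda)} .$$

The relations $\det M=p$ and $\bar\xi\wedge\xi=ip$ give $\operatorname{Im}(\bar l_1l_2)=1/2$. Define

$$X=\frac{l_1+l_2\,w^K}{\sqrt{2\omega}},\qquad Y=\frac{l_1+l_2\,\overline{w^K}}{\sqrt{2\omega}} .$$

Then

$$|Y|^2-|X|^2=\frac{\operatorname{Im}w^K}{\omega}=1+O(\omega^{-2}),\qquad X-Y=\frac{2i\,l_2\operatorname{Im}w^K}{\sqrt{2\omega}} .$$

Consequently $\tfrac12\le|Y|\le|X|+2$ and $|l_2|/\sqrt{2\omega}\le|X|+|Y|$. Using (6) and $|\varepsilon|\le|\alpha|$, we obtain

$$\big|\beta-\alpha e^{i\omega\eta}X-\varepsilon e^{-i\omega\eta}Y\big|\lesssim\frac{|\alpha X|+|\varepsilon Y|}{\omega}+\frac{|\alpha|(|X|+|Y|)}{\omega^K}.$$

Since $1\le|\alpha|\le1+|\varepsilon|$, we also have $|\alpha Y|\le|\varepsilon Y|+|\alpha X|+2$. Therefore

$$\big|\beta-\alpha e^{i\omega\eta}X-\varepsilon e^{-i\omega\eta}Y\big|\lesssim\omega^{-1}\big(|\alpha X|+|\varepsilon Y|\big)+\omega^{-K}.\tag{13}$$

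Locality enters at this point. As functions of $\eta$, both $X$ and $Y$ belong to a finite-dimensional space that does not depend on $j$. This space is spanned by the products of the coefficients of $M$ with $1,w_1,\dots,w_K$. The Riemann–Lebesgue lemma holds uniformly on its unit sphere in $L^2(E)$, and so

$$\Big|\int_Ee^{2i\omega\eta}X\bar Y\,d\eta\Big|\le o(1)\,\|X\|\,\|Y\| ,$$

with norms in $L^2(E)$. The two oscillating terms in (13) are thus almost orthogonal. It follows that

$$\|\beta\|+\omega^{-K}\gtrsim\|\alpha X\|+\|\varepsilon Y\|\gtrsim|\varepsilon| .$$

We square and sum over $j$. The sum $\sum_j\|\beta_j\|^2$ is finite by the choice of $E$, and $2K>d$. Hence $\sum_j|\varepsilon_j|^2<\infty$, which proves the following.

**Theorem 2.** *If a local pair of any order has unitary dynamics on some time interval in a Fock representation, that representation is unitarily equivalent to the adiabatic one. In particular, (8) is necessary for unitary dynamics in any Fock representation.*

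## 5. Minimal order of the variables in de Sitter spacetime

We return to (2). Suppose that a pair of order at most $N=n+1$ has unitary dynamics on some interval, and that $d\ge2N$. Then (8) holds, with $r:=r_d\ge n+2$.

Let us first bring $M$ to a normal form. Left multiplication by a time-independent polynomial matrix multiplies both $\Lambda$ and $p$ by its determinant. If this determinant is not identically zero, (8) is preserved. We also use the identity

$$G\bar F-F\bar G=p\,(w-\bar w),\tag{14}$$

whose right side has degree $2\deg p+1$.

Whenever $\deg F(\eta_0)$ and $\deg G(\eta_0)$ have the same parity, the larger can be lowered by subtracting a multiple of $\lambda^k$ times the other row. This process ends with degrees of opposite parity, both at most $N$. By (14), their sum is $2\deg p+1$. Multiplying the rows by powers of $\lambda$, and exchanging them if necessary, makes the degrees $n$ and $n+1$. Constant row operations then give

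$$F(\eta_0)=(-z)^n+\cdots,\qquad G(\eta_0)=(z+c)F(\eta_0),\qquad c=\sum_{k\ge1}c_kz^{-k}.$$

By (14), $p$ is now monic of degree $n$.

At any other time, (8) says that $\sigma:=G-(z+c)F$ is $O(z^{n+1-r})$. Equation (14) becomes

$$p\,(w-\bar w)=(2z+c-\bar c)F\bar F+\sigma\bar F-F\bar\sigma .$$

Comparing leading terms shows that $F=\pm(-z)^n+\cdots$, and hence that $\deg G=n+1$. We choose the overall sign of $M$ so that the upper sign holds. By (9), $f$ and $g$ are then monic of degrees $n$ and $n+1$, and they satisfy

$$\mathcal W=p,\qquad fw-g-c\,\frac{(\bar f-f)w+g-\bar g}{2z}=O(z^{n+1-r}).\tag{15}$$

This is a finite polynomial system for the coefficients of $f$ and $g$. Its parameters are finitely many of the $w_k$, $c_k$ and $p_k$. It is invariant under (11) if $c_k$ scales like $w_k$.

*The complex solutions of (15) stay bounded when the parameters do.* Otherwise, rescale an unbounded sequence by (11) so that the lower coefficients of $(f,g)$ have largest modulus one. A subsequence converges to a solution for $w=z$, $c=0$ and $p=\lambda^n$. Since $r\ge n+2$, this solution has $g=zf$ and $f\bar f=(-z^2)^n$. All its lower coefficients therefore vanish, a contradiction. It follows that solvability, real or complex, passes to limits of the parameters.

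We apply this property at conformal infinity. Each $w_k$ is a polynomial of degree at most $k+1$ in $y=\cot\eta$, while $c$ and $p$ are fixed. The complex values of $y$ for which (15) is solvable form the projection of an algebraic set. By Chevalley's theorem this projection is finite or cofinite. It contains an interval, so it is cofinite.

Letting $y\to+\infty$ and rescaling with $\kappa=y$, we obtain a monic complex solution of

$$g\bar f-\bar gf=2(-1)^nz^{2n+1},\qquad f\hat w-g=O(z^{n+1-r}).\tag{16}$$

Here $\hat w=z+\sum_k\hat w_kz^{-k}$ collects the coefficients of $y^{k+1}$ in the $w_k$. By (5), it satisfies

$$z\hat w'-\hat w+\hat w^2=z^2+\gamma,\qquad \hat w_1=\hat w_2=\frac\gamma2,\qquad \hat w_3=\frac{\gamma(6-\gamma)}8 .\tag{17}$$

If the pair is defined on all of $(0,\pi)$, the solution of (16) can be taken real.

Let $\mathcal E_N$ be the set of complex $\gamma$ for which (16) is solvable with $r=n+3$. If $d\ge2N+2$, we have just shown that $\gamma\in\mathcal E_N$. This set is again finite or cofinite.

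To decide which, suppose that (16) is solvable along a sequence $\gamma\to\pm\infty$, and rescale with $\kappa=|\gamma|^{1/2}$. By (17), $\hat w$ tends to the odd series $w_\pm=\sqrt{z^2\pm1}$. For the limiting solution, put $\rho=fw_\pm-g=\rho_1z^{-1}+\cdots$. Then

$$\rho\bar\rho=g\bar g-(z^2\pm1)f\bar f+2(-1)^nz^{2n+1}w_\pm .$$

The first two terms are polynomials, so the coefficient of $z^{-2}$ gives

$$-\rho_1^2=2(\mp1)^n\binom{1/2}{n+2}.\tag{18}$$

The right side is nonzero, whereas $r=n+3$ requires $\rho_1=0$. Hence $\mathcal E_N$ is finite.

For the lower sign and odd $n$, the right side of (18) is positive. In that case (16) has no real solution for sufficiently negative $\gamma$, even with $r=n+2$.

The first exceptional sets can be computed. For $n=0$, (16) with $r=3$ gives $\mathcal E_1=\{0\}$. For $n\ge1$, the value $\gamma=0$ is always exceptional, so put $b=\gamma/2\neq0$. For $f=z+x$ the equations are $x^2=b$ and $x=-1$. Thus $\mathcal E_2=\{0,2\}$.

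For $f=z^2+xz+x'$ the equations are

$$x^2=2x'+b,\qquad x'(x'+b)=bx(x+1),\qquad \tfrac12(3-b)+x+x'=0 .$$

Elimination gives $\gamma=x^2+2x+3$ and $(x+1)^2(x+3)(5x+3)=0$. Thus $\mathcal E_3=\{0,2,6,54/25\}$.

Let us now turn to the massless field, for which $\gamma=(d^2-1)/4$. The three sets above exclude every order below $\lfloor d/2\rfloor$ when $4\le d\le9$.

For general $d$, suppose that $N\le d/4$, so that $r\ge2n+3$. With $q=g/f$, the polynomial

$$f^2\,(zq'-q+q^2-z^2-\gamma)$$

is $O(z^{2n+2-r})$ by (16) and (17), and therefore vanishes. The resulting equation forces $q$ to be regular at zero, and each pole $z_l$ to be simple with residue $z_l$. Since $q-z$ vanishes at infinity,

$$q=z+\sum_{l=1}^k\frac{z_l}{z-z_l},\qquad k\le n .$$

At $z=0$ the equation gives $\gamma=k(k+1)$. For the massless field this means $k=(d-1)/2>n$, a contradiction.

Finally, let $d\ge4$ be a power of two and $N=d/2-1$. If (16) is solvable, it has a solution in algebraic numbers, to which we extend the 2-adic absolute value. Rescaling with $\kappa=1/4$ turns $\hat w$ into $z+2\nu$, where $\nu=\sum_{k\ge1}\nu_kz^{-k}$ and

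$$\nu_1=d^2-1,\qquad \nu_{k+1}=2(k+1)\nu_k-\sum_{l=1}^{k-1}\nu_l\nu_{k-l}.$$

The $\nu_k$ are integers, and $\nu_k$ is odd exactly when $k+1$ is a power of two.

Write $f=\sum_kf_kz^{n-k}$, so that $g=zf+2[f\nu]_+$. For $1\le k\le n$, the first equation of (16) expresses $f_k^2$ as twice an integer polynomial in the $f_l$. This polynomial has weight at most $2k$, where $f_l$ has weight $l$. If $R=\max_k|f_k|_2^{1/k}$ were at least one, an index attaining the maximum would give $R^{2k}\le R^{2k}/2$. So $|f_k|_2<1$ for all $k\ge1$.

The coefficient of $z^{-1}$ in $f\nu$ is $\nu_{n+1}+\sum_{k=1}^nf_k\nu_{n+1-k}$. Since $n+2=d/2$ is a power of two, this coefficient is a 2-adic unit. But (16) with $r=n+3$ requires it to vanish. Hence $\gamma\notin\mathcal E_N$.

We collect these conclusions.

**Theorem 3.** *In de Sitter spacetime with $d\ge4$:*

*(a) For all but finitely many masses, no local pair of order less than $\lfloor d/2\rfloor$ has unitary dynamics on any time interval.*

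*(b) If $\lfloor d/2\rfloor$ is even and the mass is large enough, unitary dynamics on the whole spacetime requires order $\lfloor d/2\rfloor+1$.*

*(c) For the massless field, every pair with unitary dynamics has order greater than $d/4$. Its order is at least $\lfloor d/2\rfloor$ if $d\le9$ or $d$ is a power of two.*

*(d) Unless $\gamma=0$, which is the conformally coupled case, no local pair with constant $p$ has unitary dynamics.*

For (d), the row reduction at $\eta_0$ ends with degrees whose sum is one. The argument then applies with $N=1$ and gives $\gamma\in\mathcal E_1$.

Parts (a) and (b) show that neither order in Theorem 1 can be lowered in general. We have not determined whether the massless field needs the full order $\lfloor d/2\rfloor$ in the dimensions not covered by (c).

The essential step in passing beyond $d=3$ is to allow a differential operator in the commutator. By (d), ordinary canonical commutators make this impossible away from conformal coupling. The fields $Q$ and $P$ remain local and causal, and the only nonlocal operation needed to recover $\chi$ from them is the time-independent inverse of $p(L)$.

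## References

1. J. Cortez, G. A. Mena Marugán, J. Olmedo and J. M. Velhinho, *A uniqueness criterion for the Fock quantization of scalar fields with time dependent mass*, arXiv:1106.5000.
2. J. Cortez, G. A. Mena Marugán, J. Olmedo and J. M. Velhinho, *Uniqueness of the Fock quantization of fields with unitary dynamics in nonstationary spacetimes*, arXiv:1101.2397.
3. J. Cortez, D. Martín-de Blas, G. A. Mena Marugán and J. M. Velhinho, *Quantization of the massless scalar field in de Sitter spacetime with unitary dynamics* (2013); *Massless scalar field in de Sitter spacetime: unitary quantum time evolution*, arXiv:1301.4920.
4. B. Allen and A. Folacci, Phys. Rev. D **35**, 3771 (1987).
5. J. Cortez, G. A. Mena Marugán and J. M. Velhinho, *A brief overview of results about uniqueness of the quantization in cosmology*, arXiv:2108.07489.
6. J. Cortez, L. Fonseca, D. Martín-de Blas and G. A. Mena Marugán, *Uniqueness of the Fock quantization of scalar fields under mode preserving canonical transformations varying in time*, arXiv:1212.3947.
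7. B. Elizaga Navascués, G. A. Mena Marugán and T. Thiemann, *Hamiltonian diagonalization in hybrid quantum cosmology*, arXiv:1903.05695.
8. I. Agullo and A. Ashtekar, *Unitarity and ultraviolet regularity in cosmology*, arXiv:1503.03407.
9. M. M. Crum, Quart. J. Math. **6**, 121 (1955).
10. G. Compton and I. A. Morrison, *Hidden symmetries for transparent de Sitter space*, arXiv:2003.08023.
11. G. A. Mena Marugán, A. Torres-Caballeros and J. Velhinho, *Unitary implementability of Darboux transformations*, arXiv:2611.00724.
12. C. Lüders and J. E. Roberts, Commun. Math. Phys. **134**, 29 (1990).
13. D. Shale, Trans. Amer. Math. Soc. **103**, 149 (1962).
14. S. Butterworth, Experimental Wireless and the Wireless Engineer **7**, 536 (1930).
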